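\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\pla}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\sign}{sign}

\title{On exact and negligible advantage for Planted Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the Planted Clique problem, a test receives a graph from $G(n,1/2)$ or $G(n,1/2,k)$, and its advantage measures how well it tells the two apart. Under the Planted Clique Hypothesis, Nagda and Raghavendra showed that the best efficient advantage is $(1+o(1))k^2/(\sqrt\pi n)$ for $k=n^{1/2-\Omega(1)}$. They also showed that for each constant $D$, a different planting lowers it to $n^{-D}$. We strengthen both results.
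\begin{itemize}
\item \textbf{The advantage to all orders.} We determine the optimal advantage, and an optimal test, up to any power of $k^2/n$. The reduction works for every $k=o(\sqrt n)$ and for running times up to $n^{\Theta(\log(n/k^2))}$.
\item \textbf{An optimal hard-core distribution.} If Planted Clique requires time $n^{\Omega(\log n)}$, an explicit planting has advantage $n^{-\Omega(\log n)}$. This is best possible.
\item \textbf{Negligible advantage with a fast sampler.} A uniform $\widetilde O(n^2)$-time algorithm samples graphs with a $k$-clique that no efficient test distinguishes from $G(n,1/2)$ with non-negligible advantage. This holds for every $k=n^{o(1)}$ under the Planted Clique Hypothesis, and for $k=n^{1/4-\alpha}$ under its partite version.
\end{itemize}
The reduction rests on an entropy inequality for vertex resampling. The last sampler uses point counting over finite fields.
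\end{abstract}

\section{Introduction}

A \emph{distinguishing problem} consists of a planted distribution $\pla$ and a null distribution $\nul$. A \emph{test} is a randomized algorithm $A$ with output in $\{\pm1\}$, and its advantage is
\[\Adv^{(\pla,\nul)}(A)=|\E_\pla[A]-\E_\nul[A]|.\]
For Planted Clique \cite{Jer,Kuc}, the null is $\nul=G(n,1/2)$, and $\pla_k=G(n,1/2,k)$ is generated in two steps.
\begin{itemize}
\item Put each vertex in a set $X$ independently with probability $k/n$.
\item Make $X$ a clique, and decide every other pair by a fair coin.
\end{itemize}
Throughout, $\lambda=k^2/n$. Call a clique size $K=K(n)$ \emph{$T$-hard} if every test running in time $T(n)$ has advantage at most $1/4$ between $\pla_K$ and $\nul$ for all large $n$. Call it \emph{hard} if it is $T$-hard for every polynomial $T$.

\begin{conjecture}[Planted Clique Hypothesis]\label{conj}
For every $0<\alpha<1/2$, the size $n^{1/2-\alpha}$ is hard.
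\end{conjecture}

The \emph{sharp} form of the hypothesis says that every $K=o(\sqrt n)$ is hard. The \emph{quasi-polynomial} form says that each $n^{1/2-\alpha}$ is $n^{c\log n}$-hard for some $c=c(\alpha)>0$. Both match the known algorithms \cite{AKS}. Building on Hirahara and Shimizu \cite{HS23,HS24}, Nagda and Raghavendra proved the following.

\begin{theorem}[\cite{NR}]\label{thm:NR}
Assume Conjecture~\ref{conj} and let $k=n^{1/2-\alpha}$. Every polynomial-time test has advantage at most $(1+o(1))\lambda/\sqrt\pi$ between $\pla_k$ and $\nul$. Moreover, for each constant $D$ there is a polynomial-time samplable distribution on graphs with a $k$-clique against which every such test has advantage $o(n^{-D})$.
\end{theorem}

The first part identifies only the leading term. In the second part, the exponent of the sampler's running time grows with $D$. Two questions remain.
\begin{quote}\centering\itshape
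What exactly is the optimal advantage, for each clique size and running time?\\
Can a single efficient sampler make the advantage negligible?
\end{quote}

\paragraph{The truncated likelihood ratio.}
Write a graph as $G\in\{\pm1\}^{\binom{[n]}2}$. For a set $S$ of pairs, let $\chi_S(G)=\prod_{e\in S}G_e$, and let $v(S)$ be the number of vertices that $S$ touches. Truncating the Fourier expansion of $d\pla_k/d\nul$ at $d$ vertices gives
\[L_d=\sum_{v(S)\le d}(k/n)^{v(S)}\chi_S,\]
which can be evaluated in time $n^{O(d)}$ for $d\le\log n$. Our main theorem says that an efficient test behaves as if $L_d$ were the true likelihood ratio.

\begin{theorem}\label{thm:main}
For every $0<\gamma\le1/2$ there are $c,C>0$ with the following property. Let $k\ge1$, $2\le d\le c\log(1/\lambda)$ and $t\ge n^2$. Suppose that some $K$ with $k\lambda^{-\gamma}\le K\le\sqrt n$ is $tn^{Cd}$-hard. Then every test $A$ running in time $t$ satisfies, for all large $n$,
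\[\bigl|\E_{\pla_k}[A]-\E_\nul[A\cdot L_d]\bigr|\le 52\,(2^{d/2}\lambda)^{(d+1)/2}.\]
\end{theorem}

So thresholding $L_d$ is optimal, up to this error, at every false-positive rate. For the advantage we get a closed form. Let $g_v$ be the number of connected labeled graphs on $v$ vertices, and put
\[\sigma_d^2=\sum_{v=2}^d \frac{g_v\lambda^v}{v!}=\frac{\lambda^2}2+\frac{2\lambda^3}3+\frac{19\lambda^4}{12}+\cdots.\]

\begin{corollary}\label{cor:value}
Assume either Conjecture~\ref{conj} and $1\le k\le n^{1/2-\alpha}$, or its sharp form and $1\le k=o(\sqrt n)$. For every constant $d\ge2$ and every polynomial-time test $A$,
\[\Adv^{(\pla_k,\nul)}(A)\le\E_\nul|L_d-1|+O(\lambda^{(d+1)/2}),\]
and $\sign(L_d-1)$ attains this bound up to the error term. Furthermore,
\begin{equation}\label{eq:formula}
\E_\nul|L_d-1|=2\erf\bigl(\sigma_d/\sqrt8\bigr)+O\bigl(\lambda^{(d+1)/2}+\lambda n^{-1/5}\bigr).
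\end{equation}
\end{corollary}

The case $d=2$ recovers the first part of Theorem~\ref{thm:NR}. The case $d=7$ shows that the optimal advantage is
\[\frac{\lambda}{\sqrt\pi}\Bigl(1+\frac23\lambda+\frac{193}{144}\lambda^2+O(\lambda^3+n^{-1/5})\Bigr).\]
The leading term comes from counting edges. The second comes from signed counts of triangles and two-edge paths.

\paragraph{An optimal hard-core distribution.}
Theorem~\ref{thm:main} suggests hiding a clique by dividing the density of $\pla_k$ by $L_d$. Since $d$ may be logarithmic, this reaches the smallest advantage that any planting can have.

\begin{theorem}\label{thm:optimal}
Let $k=n^{1/2-\alpha}$ with $0<\alpha<1/2$. Under the quasi-polynomial hypothesis, there are $c>0$ and an $n^{O(\log n)}$-time samplable distribution $\pla^*$ on graphs containing a $k$-clique such that every test $A$ running in time $n^{c\log n}$ satisfies
\[\Adv^{(\pla^*,\nul)}(A)\le n^{-c\log n}\]
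for all large $n$. Conversely, one polynomial-time test has advantage $n^{-O(\log n)}$ against every distribution on graphs containing a $k$-clique.
\end{theorem}

\paragraph{Negligible advantage with a fast sampler.}
The second question is more delicate, because the tests now have more time than the sampler. They can count subgraphs of any constant size, so the sampler must balance statistics that it has no time to compute by enumeration.

One of our answers uses the partite model $\cQ_K$ of Brennan and Bresler \cite{BB19,BB20}. Fix $K$ disjoint parts of size $\lfloor n/K\rfloor$, and plant the clique on one uniformly random vertex from each part. The \emph{partite hypothesis} is Conjecture~\ref{conj} with $\cQ_K$, for $K=\lfloor n^{1/2-\alpha}\rfloor$, as the planted distribution.

\begin{theorem}\label{thm:fast}
In each case below, a uniform $\widetilde O(n^2)$-time algorithm samples a distribution $\pla^*$ on graphs containing a $k$-clique, and every polynomial-time test $A$ has $\Adv^{(\pla^*,\nul^*)}(A)=n^{-\omega(1)}$.
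\begin{enumerate}
\item[(a)] Conjecture~\ref{conj} holds, $k=n^{o(1)}$, and $\nul^*=G(n,1/2)$.
\item[(b)] The partite hypothesis holds, $k=n^{1/4-\alpha}$ with $0<\alpha<1/4$, and $\nul^*=G(n,1/2)$.
\item[(c)] Conjecture~\ref{conj} holds, $k=n^{1/2-\alpha}$ with $0<\alpha<1/2$, and $\nul^*$ is a certain $\widetilde O(n^2)$-time samplable distribution within total variation distance $O(n^{-\alpha/3})$ of $G(n,1/2)$.
\end{enumerate}
\end{theorem}

The ideal statement would be (c) with $\nul^*=G(n,1/2)$. We have neither proved nor refuted it.

\subsection{Related Work}

\paragraph{Planted Clique and hardness amplification.}
Hirahara and Shimizu \cite{HS23,HS24} used shrinking and embedding reductions to bound the advantage by $n^{\gamma}k^2/n$ for every $\gamma>0$. The closest work to ours is \cite{NR}. From it we take the idea of subtracting the low-degree part of a test and then applying vertex resampling. For constant $d$ and $k=n^{1/2-\alpha}$, an estimate like Theorem~\ref{thm:main} can be extracted from their proof. However, their rounding step guarantees constant advantage only when $d$ is constant and $K/k$ is polynomial. We replace it by an entropy argument, in the spirit of the information-theoretic concentration inequalities of \cite{HS24}.

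\paragraph{The low-degree method.}
Truncated likelihood ratios originate in \cite{BHK,HopS}. Moitra and Wein \cite{MW} derived exact error rates for the spiked Wigner model from a strengthened low-degree conjecture. Hsieh et al.\ \cite{HKK} proved unconditional consequences of low-degree bounds in restricted settings. The Gaussian and Hermite structure of signed subgraph counts behind \eqref{eq:formula} is due to Janson \cite{Jan}; see \cite{KR} for convergence rates.

\paragraph{Hard-core distributions.}
The second part of Theorem~\ref{thm:NR} is a constructive analogue of Impagliazzo's hard-core lemma \cite{Imp}, motivated by cryptography from planted graphs \cite{ABI}. It matches moments by solving a convex program. Our corrections are explicit, and resemble those that turn almost $k$-wise independence into exact independence \cite{AGM}. Limited independence from random polynomials and moment matching by divided differences are classical.

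\subsection{Paper Organization}
Sections~\ref{sec:prelim} and~\ref{sec:overview} give preliminaries and an overview. Section~\ref{sec:reduction} proves the general reduction, using a concentration lemma proved in Section~\ref{sec:conc}. Section~\ref{sec:hardcore} builds the ingredients of the hard-core distributions. Section~\ref{sec:proofs} derives the main theorems, and the appendix proves \eqref{eq:formula}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
We write $\log$ for $\log_2$ and $(m)_v=m(m-1)\cdots(m-v+1)$. \emph{Negligible} means $n^{-\omega(1)}$. Parameters such as $k,K,d$ are efficiently computable functions of $n$, and we ignore the rounding of real probabilities. The \emph{mean} of a test $A$ is $f(G)=\E[A(G)]$. Any algorithm with output in $[-1,1]$ can be rounded to a test with the same mean.

\paragraph{Boolean functions.}
Norms and Fourier coefficients refer to the uniform distribution. Let $f^{=v}$ and $f^{\le d}$ be the parts of the Fourier expansion of $f$ with $v(S)=v$ and $v(S)\le d$. The ordinary degree of $f^{\le d}$ is at most $\binom d2$. Hypercontractivity \cite{OD} states that $\|f\|_r\le(r-1)^{\deg(f)/2}\|f\|_2$ for $r\ge2$. At most $n^v2^{\binom v2}/v!$ sets $S$ have $v(S)=v$, so
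\begin{equation}\label{eq:level}
\|L_d^{=v}\|_2^2\le\lambda^v2^{\binom v2}/v!.
\end{equation}

\paragraph{Vertex resampling.}
The Markov chain $M_p$ puts each vertex in a set $Z$ independently with probability $p$, keeps the pairs inside $Z$, and resamples all other pairs uniformly. It preserves $\nul$. Its operator $T_pf(G)=\E[f(M_p(G))]$ satisfies $T_p\chi_S=p^{v(S)}\chi_S$.

A \emph{base model of size $K$} is $\pla=\pla_K$ or $\pla=\cQ_K$. The distribution $\pla^\theta=M_\theta(\pla)$ plants a clique on $X\cap Z$, where $X$ is the planted set of $\pla$. In particular $\pla_K^\theta=\pla_{\theta K}$. The expectation of $\chi_S$ is the probability that all vertices of $S$ are planted, so
\begin{equation}\label{eq:coef}
0\le\E_{\pla^\theta}[\chi_S]\le(2\theta K/n)^{v(S)}.
\end{equation}
A function is \emph{symmetric} if it is invariant under all vertex permutations (for $\pla_K$), or under permutations within the parts (for $\cQ_K$).

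\paragraph{Entropy.}
For $\phi\ge0$ of mean one, let $\Ent\phi=\E[\phi\ln\phi]$. This is convex in $\phi$, and $0\le\Ent\phi\le\ln\E[\phi^2]$. We use three standard inequalities \cite{BLM}.
\begin{itemize}
\item (Pinsker) $\E|\phi-1|\le\sqrt{2\Ent\phi}$.
\item (Duality) $\E[\phi y]\le\Ent\phi+\ln\E[e^y]$ for every random variable $y$.
\item (Shearer) Let $\phi$ be a density on a uniform hypercube and $\phi_I$ its marginal on the coordinates $I$. If a random set $I$ contains each coordinate with probability at most $p$, then $\E_I[\Ent\phi_I]\le p\Ent\phi$.
\end{itemize}

\paragraph{Point counting.}
The following result is used only for Theorem~\ref{thm:fast}(b).

\begin{theorem}[Lauder and Wan \cite{LW}]\label{thm:LW}
Given a polynomial of total degree $\Delta$ in $j$ variables over $\FF_{p^\ell}$, a deterministic algorithm counts its zeros in $\FF_{p^\ell}^{\,j}$ using $(p\ell\Delta)^{O(j)}$ bit operations.
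\end{theorem}

\section{Technical Overview}\label{sec:overview}

\subsection{Amplification with two rounds of noise}
Let $f$ be the mean of a test and $h=f-f^{\le d}$. We must show that $h$ has a tiny planted expectation. Resampling shrinks $h$ under the null, since $\|T_ph\|_2\le p^{d+1}$. So if the planted expectation is not tiny, then $|T_ph|$ has a much larger mean on graphs with a somewhat bigger clique than under the null. That mean might come from rare graphs. We therefore resample a second time and threshold $T_p|T_ph|$. The second round contracts entropy by a factor of about $p$, and we show that the result concentrates near its mean. This costs only the logarithm of a second moment, so $d$ can be large.

\subsection{Cancelling the clique}
The reduction leaves us with the task of matching signed subgraph counts. A clique of size $\kappa$ raises the count of each $v$-vertex pattern by about $\kappa^v$. In a random graph on $m\gg\kappa^2$ vertices, that count fluctuates by $m^{v/2}\gg\kappa^v$. So a slight tilt of a separate $m$-vertex block cancels the clique.

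Computing the tilt by enumeration takes time about $m^d$. With $d\to\infty$ this is affordable when $\kappa=n^{o(1)}$. For polynomial $\kappa$, we define the block by a random polynomial over a finite field. Its subgraph counts are then exponential sums, which Theorem~\ref{thm:LW} evaluates in time $n^{o(1)}$. Such a block is far from uniformly random, and the partite hypothesis is what hides it. That hypothesis hides up to about $\sqrt n$ vertices, which explains the exponent $1/4$.

\section{Hardness Amplification up to Logarithmic Degree}\label{sec:reduction}

\begin{theorem}\label{thm:reduction}
There is an absolute constant $C_0$ such that the following holds. Let $\pla$ be a base model of size $K\le\sqrt n$, and let $d\ge2$ and $\theta$ satisfy
\[1/K\le\theta\le1/(C_0d^{10}),\qquad 2^{d+2}(\theta K)^2\le n.\]
Let $A$ be a time-$t$ test whose mean $f$ satisfies
\[\bigl|\E_{\pla^\theta}[f-f^{\le d}]\bigr|>50\,\theta^{(d+1)/2}.\]
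Then a test $B$, obtained uniformly from $A$ and running in time $tn^{O(d)}$, has $\Adv^{(\pla,\nul)}(B)\ge1$.
\end{theorem}

The proof uses the following lemma, which we prove in Section~\ref{sec:conc}.

\begin{lemma}\label{lem:conc}
Let $\pla$ be a base model of size $K\le n/2$ and let $1/K\le p\le1/2$. Let $g\ge0$ be symmetric, with $\mu=\E_{\pla^p}[g]>0$ and $R=\E_{\pla^p}[g^2]/\mu^2$. Then, for an absolute constant $C_1$,
\[\E_\pla|T_pg-\mu|\le C_1\,\mu\sqrt p\,\ln(2R).\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:reduction}}
Applying a random symmetry of the model to the input changes neither $\E_{\pla^\theta}[f]$ nor $\E_{\pla^\theta}[f^{\le d}]$. So we may assume that $f$ is symmetric. Set
\[p=\sqrt\theta,\qquad\eta=p^{d+1},\qquad h=f-f^{\le d},\qquad g=|T_ph|.\]
Then $g$ is symmetric too.

\paragraph{The test $B$.}
On input $G$, estimate $T_pg(G)$ to within $\eta$ with probability $0.99$. Output $+1$ exactly when the estimate is at least $20\eta$.

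To compute the estimate, note that $2^d\le n$, so at most $n^{2d}$ sets have $v(S)\le d$. Also $\eta\ge n^{-d}$. Running $A$ on $n^{O(d)}$ null samples estimates the coefficients $\hat f(S)$ well enough to approximate $f^{\le d}$ within $\eta/2$ everywhere. The two applications of $T_p$ are then nested averages of quantities bounded by $n^{O(d)}$. By Hoeffding's inequality and a union bound, $n^{O(d)}$ samples at each level suffice.

\paragraph{The null case.}
We have $\E_\nul[T_pg]=\E_\nul[g]\le\|T_ph\|_2\le\eta$. By Markov's inequality, $B$ outputs $+1$ with probability at most $1/19+0.01<0.07$.

\paragraph{The planted case.}
By assumption, $\mu=\E_{\pla^p}[g]\ge|\E_{\pla^\theta}[h]|>50\eta$. To bound the second moment, let $\Lambda=(d\pla^\theta/d\nul)^{\le2d}$. By \eqref{eq:coef},
\[\|\Lambda\|_2^2\le\sum_{v=0}^{2d}\frac1{v!}\Bigl(\frac{2^{d+2}\theta^2K^2}{n}\Bigr)^v\le e.\]
Every monomial of $(f^{\le d})^2$ touches at most $2d$ vertices. Hence Cauchy--Schwarz and hypercontractivity give
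\[\E_{\pla^\theta}[(f^{\le d})^2]=\E_\nul[(f^{\le d})^2\Lambda]\le\|f^{\le d}\|_4^2\,\|\Lambda\|_2\le2\cdot3^{\binom d2}.\]
By Jensen's inequality, $\E_{\pla^p}[g^2]\le\E_{\pla^\theta}[h^2]\le2+4\cdot3^{\binom d2}\le3^{d^2}$. Thus $R\le3^{d^2}/\eta^2$, and
\[\sqrt p\,\ln(2R)=O\bigl(d^2\theta^{1/4}\ln(e/\theta)\bigr)=O(d^2\theta^{1/5}).\]
If $C_0$ is large enough, Lemma~\ref{lem:conc} yields $\E_\pla|T_pg-\mu|\le\mu/20$. So $T_pg\ge\mu/2>25\eta$ with probability at least $0.9$, and $B$ outputs $+1$ with probability at least $0.89$. Its advantage is at least $2(0.89-0.07)>1$. \qed

\section{Hard-Core Distributions against Subgraph Counts}\label{sec:hardcore}

The results of this section are unconditional.

\subsection{Dividing by the likelihood ratio}

\begin{lemma}\label{lem:divide}
Suppose $d\ge2$ and $2^{3d+4}\lambda\le1$. The function $u=1/\max(2L_d,1)$, with values in $(0,1]$, satisfies $\|2uL_d-1\|_1\le5\sqrt d\,\lambda^{d/4}$.
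\end{lemma}

\begin{proof}
For $2\le v\le d$ take $r=\lceil2d/v\rceil$. Then $2\le r\le3d/v$, so $r^{v/2}\le e^{3d/(2e)}\le2^d$. Hypercontractivity and \eqref{eq:level} give
\[2^v\|L_d^{=v}\|_r\le(4r^{v/2}2^{v/2}\lambda)^{v/2}\le\lambda^{v/4}.\]
By Markov's inequality, $|L_d^{=v}|\ge2^{-v}$ has probability at most $\lambda^{vr/4}\le\lambda^{d/2}$. Hence $\Pr_\nul[L_d<1/2]\le d\lambda^{d/2}$. The function $2uL_d-1$ equals $2L_d-1$ on this event and vanishes elsewhere. Since $\|2L_d-1\|_2\le5$, Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{A compensating block}\label{sec:block}
A \emph{pattern} is a graph $F$ without isolated vertices, possibly empty, and $v(F)$ is its number of vertices. Its signed count in a graph $H$ is
\[X_F(H)=\sum_{\varphi:V(F)\hookrightarrow V(H)}\ \prod_{ab\in E(F)}H_{\varphi(a)\varphi(b)}.\]
A \emph{splitting} $F=F_1\sqcup F_2$ assigns each connected component of $F$ to one of two sides.

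Let $y_0=1$ and $0\le y_v\le\kappa^v$. These will be the factorial moments of the clique size. Define $c_\emptyset=1$, and define $c_F$ recursively for nonempty $F$ by
\begin{equation}\label{eq:cancel}
\sum_{F=F_1\sqcup F_2}y_{v(F_1)}\,c_{F_2}=0.
\end{equation}
Unrolling the recursion writes $c_F$ as a signed sum of products of $y$'s, with one term for each ordered partition of the components. Thus $|c_F|\le(v\kappa)^v$ for $v=v(F)$. On $m$-vertex graphs, define
\begin{equation}\label{eq:w}
w=\sum_{v(S)\le d}\frac{c_S}{(m)_{v(S)}}\chi_S=\sum_{v(F)\le d}\frac{c_F\,X_F}{\aut(F)\,(m)_{v(F)}},
\end{equation}
where the last sum is over isomorphism types and $\aut(F)$ counts automorphisms.

\begin{lemma}\label{lem:block}
Let $d\to\infty$ with $d\le\log\log n$, and let $1\le\kappa^2\le mn^{-1/(4d)}$. Let $\cH$ be a distribution on $m$-vertex graphs under which any $2d^3$ vertices induce a uniformly random graph. Then $\E_\cH[wX_F]=c_F$ whenever $v(F)\le d$. Moreover, with $O(\log^2n)$ samples from $\cH$ and evaluations of $w$, one can sample a distribution at negligible $\ell_1$ distance from the signed measure $w\cH$.
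\end{lemma}

\begin{proof}
Let $r=2d^2$. The expectations of $wX_F$ and $(w-1)^r$ are the same under $\cH$ as under the uniform distribution. The first claim now follows from orthonormality of the characters.

There are at most $(m)_v2^{v^2/2}$ sets with $v(S)=v$, and $(m)_v\ge(m/2)^v$. By hypercontractivity,
\[\|w-1\|_r\le\sum_{v=2}^d\Bigl((2r)^{d/4}\,d\,\kappa\sqrt{2/m}\Bigr)^v\le n^{-1/(8d)}\]
for large $n$. Here we used $\kappa/\sqrt m\le n^{-1/(8d)}$ and $(2r)^{d/4}d=n^{o(1/d)}$. Let $\bar w$ be $w$ clipped to $[0,2]$. Pointwise $|w-\bar w|\le(w-1)^r$, so $\E_\cH|w-\bar w|\le n^{-d/4}$.

Now draw $H\sim\cH$ and accept it with probability $\bar w(H)/2$. Each round accepts with probability $1/2\pm n^{-d/4}$. Stopping after $\lceil\log^2n\rceil$ rounds therefore adds only a negligible error.
\end{proof}

\subsection{Random graphs whose subgraph counts are easy}

\begin{lemma}\label{lem:algebraic}
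Let $d\le\log\log n$ and $m=2^\ell\le\sqrt n$. There is a distribution $\cH$ on $m$-vertex graphs under which any $2d^3$ vertices induce a uniformly random graph, and such that $H\sim\cH$ can be sampled, together with all counts $X_F(H)$ for $v(F)\le d$, in time $n^{1+o(1)}$.
\end{lemma}

\begin{proof}
Take the vertex set to be $\FF=\FF_{2^\ell}$, constructed by exhaustive search for an irreducible polynomial. Let $\Tr:\FF\to\FF_2$ be the trace. Choose a uniformly random $P\in\FF[x,y]$ of degree less than $2d^3$ in each variable, and set
\[H_{xy}=(-1)^{\Tr(P(x,y)+P(y,x))}.\]
If $|U|\le2d^3$, interpolation shows that the values of $P$ on $U\times U$ are independent and uniform. So $U$ induces a uniformly random graph. Writing down $H$ takes time $\widetilde O(m^2)$.

Use the same formula on the diagonal. For a partition $\pi$ of $V(F)$ into $j$ blocks, let $Z_\pi$ be the sum of $\prod_{ab\in E(F)}H_{\varphi(a)\varphi(b)}$ over all maps $\varphi:V(F)\to\FF$ that are constant on each block. By M\"obius inversion on the partition lattice, $X_F(H)$ is an explicit integer combination of the $Z_\pi$. Since the trace is additive,
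\[Z_\pi=\sum_{x\in\FF^j}(-1)^{\Tr Q_\pi(x)}\]
for an explicit polynomial $Q_\pi$ of degree at most $4d^3$. The equation $z^2+z=a$ has exactly $1+(-1)^{\Tr a}$ solutions in $\FF$. Therefore
\[Z_\pi=\#\{(x,z)\in\FF^{j+1}:z^2+z=Q_\pi(x)\}-m^j.\]
Theorem~\ref{thm:LW} computes this number in time $(\ell d)^{O(d)}=n^{o(1)}$. There are $2^{O(d^2)}=n^{o(1)}$ pairs $(F,\pi)$.
\end{proof}

\section{Concentration for Planted Clique}\label{sec:conc}

We now prove Lemma~\ref{lem:conc}. Normalize $\mu=1$. Let $G\sim\pla$ have planted set $X$, and let $H=M_p(G)$ be generated with kept set $Z$. Put $J=X\cap Z$ and $U=Z\setminus X$. Given $X$ and $Z$, the graph $H$ is uniform among graphs in which $J$ is a clique. Define
\[a(J)=\E[g(H)\mid J],\qquad b(X)=\E[a(J)\mid X].\]
We compare $T_pg(G)$ with $b(X)$, and then $b(X)$ with $1$.

\paragraph{Step 1: the edges outside the clique.}
Fix $X$ and $J$. If $a(J)=0$, then $g(H)=0$ almost surely and this $J$ contributes nothing below. Otherwise $\phi=g/a(J)$ is a density on the hypercube of pairs not inside $J$.

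Let $I$ be the set of pairs inside $J\cup U$ but not inside $J$. Each pair in $I$ has an endpoint in $U$, so any fixed pair lies in $I$ with probability at most $p$. The chain copies the pairs in $I$ from $G$ and resamples the remaining coordinates of the hypercube. Hence
\[\E[g(H)\mid G,X,J]=a(J)\,\E_U[\phi_I(G)].\]
No pair in $I$ lies inside $X$. So $\E_U[\phi_I]$ is a density with respect to the law of $G$ given $X$. By convexity and Shearer's inequality, its entropy is at most $p\Ent\phi$. Pinsker's inequality and Cauchy--Schwarz now give
\[\E\bigl|\E[g(H)\mid G,X,J]-a(J)\bigr|\le\E\bigl[a(J)\sqrt{2p\Ent\phi}\bigr]\le\sqrt{2p\,\E[a(J)\Ent\phi]}.\]
Expanding the logarithm in $\Ent\phi$ shows that
\begin{equation}\label{eq:chain}
\E[a(J)\Ent\phi]+\Ent a=\E[g(H)\ln g(H)]\le\ln R,
\end{equation}
and both terms on the left are nonnegative. Given $X$, the set $J$ is independent of $G$. Averaging over $J$ inside the absolute value therefore yields
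\begin{equation}\label{eq:step1}
\E|T_pg(G)-b(X)|\le\sqrt{2p\ln R}.
\end{equation}

\paragraph{Step 2: the size of the clique.}
In the partite model, symmetry implies that $a(J)$ depends only on the set of parts that $J$ meets. This set is independent of $X$, so $b\equiv1$ and we are done.

In the binomial model, $a$ depends only on $i=|J|$, and $b$ depends only on $|X|$. Let $q=K/n$. Then $i\sim\mathrm{Bin}(n,pq)$, and the law of $|X|$ given $i$ is
\[\nu_i=\text{law of }\ i+\mathrm{Bin}(n-i,q'),\qquad q'=\frac{q(1-p)}{1-pq}\in[q/2,q].\]
For $i<n/2$, let $Y\sim\mathrm{Bin}(n-i-1,q')$, which has variance $\Omega(K)$. The total variation distance between $\nu_i$ and $\nu_{i+1}$ is at most that between $Y$ and $Y+1$. By unimodality, the latter equals $\max_y\Pr[Y=y]=O(1/\sqrt K)$. With $i_0=\lfloor pK\rfloor\le n/4$, it follows that
\[\|\nu_i-\nu_{i_0}\|_{\ell_1}=O\bigl(|i-i_0|/\sqrt K\bigr)\]
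for $i\le n/2$. For larger $i$ this bound is trivial. Since $\E[a-1]=0$,
\[\E|b-1|=\sum_x\Bigl|\E_i\bigl[(a(i)-1)(\nu_i(x)-\nu_{i_0}(x))\bigr]\Bigr|\le O(K^{-1/2})\cdot\E\bigl[(a(i)+1)\,|i-i_0|\bigr].\]
Let $y=|i-pK|/\sqrt{pK}$. As $pK\ge1$, the binomial moment generating function gives $\E[e^y]\le2e$. By duality and \eqref{eq:chain}, $\E[(a+1)y]\le\ln R+2\ln(2e)$. Since $|i-i_0|\le\sqrt{pK}\,(y+1)$, we conclude that
\[\E|b-1|=O\bigl(\sqrt p\,\ln(2R)\bigr).\]
Together with \eqref{eq:step1}, this proves the lemma. \qed

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{The optimal advantage}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the mean of $A$. Set $\theta=k/K\le\lambda^\gamma$ and $D=\lceil(d+1)/\gamma\rceil\le2d/\gamma$. The range of $d$ forces $\lambda\le2^{-2/c}$. So for $c$ small enough in terms of $\gamma$,
\[D\le\tfrac12\log(1/\lambda),\qquad2^{D+2}\lambda\le1,\qquad\lambda^{-\gamma}\ge C_0D^{10}.\]
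Theorem~\ref{thm:reduction} therefore applies to $\pla_K$ at degree $D$. Choose $C$ so that its test runs in time $tn^{Cd}$. By the hardness of $K$, for all large $n$,
\[\bigl|\E_{\pla_k}[f]-\E_{\pla_k}[f^{\le D}]\bigr|\le50\,\theta^{(D+1)/2}\le50\,\lambda^{(d+1)/2}.\]
Next, $\E_{\pla_k}[f^{\le D}]=\E_\nul[fL_D]$. Replacing $L_D$ by $L_d$ changes this by at most $\|L_D-L_d\|_2$. By \eqref{eq:level},
\[\|L_D-L_d\|_2^2\le\sum_{v=d+1}^D\lambda^v2^{\binom v2}\le2\,(2^{d/2}\lambda)^{d+1},\]
because consecutive terms have ratio $\lambda2^v\le1/4$. Adding the two errors proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:value}]
Take $\gamma=1/4$. Use $K=n^{1/2-\alpha/2}$ under the first assumption, and $K=k\lambda^{-1/4}=o(\sqrt n)$ under the second. For every constant $d\ge2$ and polynomial-time $A$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:const}
\E_{\pla_k}[A]=\E_\nul[AL_d]+O(\lambda^{(d+1)/2}).
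\end{equation}
Now $|\E_\nul[A(L_d-1)]|\le\E_\nul|L_d-1|$, with equality for the polynomial-time test $\sign(L_d-1)$. Formula \eqref{eq:formula} is proved in the appendix.
\end{proof}

\subsection{The optimal hard-core distribution}

In this and the following constructions, the sampler knows the clique it planted. If that clique has fewer than $k$ vertices, it outputs the complete graph instead. In each case a Chernoff bound makes the probability of this event smaller than the claimed advantage, so we analyze the unmodified distribution.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Define $\lambda$, $L_d$ and the function $u$ of Lemma~\ref{lem:divide} for clique size $2k$. Take $d=\lfloor c_1\log n\rfloor$ for a small constant $c_1>0$. Let $\pla^*$ be proportional to $u\,\pla_{2k}$.

Let $A$ run in time $n^d$. Then $uA$ takes values in $[-1,1]$ and runs in time $n^{O(d)}$. If $c_1$ is small enough, Theorem~\ref{thm:main} applies to it with $K=n^{1/2-\alpha/2}$ and $\gamma=1/5$. Together with Lemma~\ref{lem:divide}, this gives
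\[\E_{\pla_{2k}}[uA]=\E_\nul[uL_dA]+O(\lambda^{d/4})=\tfrac12\E_\nul[A]+O(\lambda^{d/5}).\]
The case $A\equiv1$ gives $\E_{\pla_{2k}}[u]=\frac12+O(\lambda^{d/5})$. Dividing the two estimates,
\[\Adv^{(\pla^*,\nul)}(A)=O(\lambda^{d/5})=n^{-\Omega(\log n)}.\]
Rejection sampling, stopped after $n$ rounds, generates $\pla^*$ in time $n^{O(d)}$ with exponentially small error.

For the converse, pick $j=\lceil4\log n\rceil+1$ distinct random vertices, and output $+1$ exactly when they form a clique. For large $n$ we have $j\le k$, so on any graph with a $k$-clique this happens with probability at least $n^{-j}$. Under $\nul$ it happens with probability $2^{-\binom j2}\le n^{-2j}$.
\end{proof}

\subsection{Fast samplers}

Fix a polynomial-time test $A$, and let $f$ be its mean averaged over all vertex permutations. Then $\hat f(S)$ depends only on the isomorphism type of $S$. Below, $D\ge2$ is an arbitrary constant on which the sampler does not depend. It suffices to bound the advantage by $O(n^{-\Omega(D)})$.

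\begin{proof}[Proof of Theorem~\ref{thm:fast}(a)]
Set
\[\kappa=2k+\log^2n,\qquad d=\Bigl\lfloor\min\Bigl(\log\log n,\frac{\log n}{3\log\kappa}\Bigr)\Bigr\rfloor,\qquad m=\lceil n^{1/d}\rceil,\qquad y_v=(n-m)_v(\kappa/n)^v.\]
Then $d\to\infty$ and $\kappa\le m^{1/3}$, so Lemma~\ref{lem:block} applies with $\cH$ uniform. Evaluating $w$ by enumeration takes time $m^dn^{o(1)}=n^{1+o(1)}$.

The sampler draws $G\sim\pla_\kappa$, and draws $H$ as in Lemma~\ref{lem:block}. It overwrites the pairs inside $U=[m]$ by $H$, resamples the pairs with exactly one endpoint in $U$, and permutes the vertices uniformly. The remaining clique has size $\mathrm{Bin}(n-m,\kappa/n)$. This is at least $k$ except with probability $e^{-\Omega(\kappa)}$, which is negligible.

These operations followed by $A$ form a polynomial-time test of $G$. Up to a uniformly negligible error, its mean is
\[f'(G)=\sum_{S\subseteq\binom{[n]\setminus U}2}\ \sum_{S'\subseteq\binom U2}\hat f(S\cup S')\,\hat w(S')\,\chi_S(G).\]
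By \eqref{eq:const} at clique size $\kappa$ and degree $D$, we have $\E_{\pla^*}[A]=\E_\nul[f'L_D]+O(n^{-D/3})$. Grouping terms by the isomorphism type $F$ of $S\cup S'$ gives
\[\E_\nul[f'L_D]=\sum_F\frac{\hat f(F)}{\aut(F)}\sum_{\substack{F=F_1\sqcup F_2\\ v(F_1)\le D,\ v(F_2)\le d}}y_{v(F_1)}\,c_{F_2}.\]
The empty pattern contributes $\E_\nul[A]$. Once $d\ge D$, the patterns with $0<v(F)\le D$ contribute zero by \eqref{eq:cancel}.

Every remaining pattern has $v$ vertices for some $D<v\le2d$, and there are at most $2^{v^2}$ patterns for each $v$. Parseval's identity gives $|\hat f(F)|/\aut(F)\le(n)_v^{-1/2}$, and the inner sum is at most $(2v\kappa)^v$ in absolute value. So these patterns contribute at most $\sum_{v>D}(n^{-1/2+o(1)})^v=O(n^{-D/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}(b)]
Set
\[K=\lfloor n^{1/2-\alpha/2}\rfloor,\qquad\theta=n^{-\alpha/2},\qquad\kappa=\lceil2k/\theta\rceil,\qquad d=\lfloor\log\log n\rfloor,\qquad y_v=(\kappa)_v.\]
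Let $m$ be the power of two in $(K/4,K/2]$. Then $\kappa^2/m=O(n^{-\alpha/2})$, so Lemma~\ref{lem:block} applies to the distribution $\cH$ of Lemma~\ref{lem:algebraic}. The second expression in \eqref{eq:w} computes $w$ from the counts $X_F$. We can therefore sample the tilted block $H$ in time $n^{1+o(1)}$.

Let $H^*$ be a graph on $[K]$ consisting of $H$ and a disjoint $\kappa$-clique, with all other pairs independent and uniform. A copy of $F$ has nonzero expectation only if each of its components lies within $H$ or within the clique. For every fixed nonempty pattern $F$, Lemma~\ref{lem:block} and \eqref{eq:cancel} thus give
\begin{equation}\label{eq:quiet}
\E[X_F(H^*)]=\sum_{F=F_1\sqcup F_2}y_{v(F_1)}\,\E[X_{F_2}(H)]=\pm\,n^{-\omega(1)}.
\end{equation}

Define a graph $B$ on $[n]$ by $B_{xy}=H^*_{ij}$ if $x$ and $y$ lie in distinct parts $i$ and $j$ of the partite model, and $B_{xy}=1$ otherwise. The sampler draws $G\sim\cQ_K^\theta$, forms the entrywise product $G\odot B$, and permutes the vertices uniformly. Equivalently, it keeps each vertex of $H^*$ with probability $\theta$ and plants the induced subgraph at a random location in $G(n,1/2)$. The output has a clique of size $\mathrm{Bin}(\kappa,\theta)$, which is at least $k$ except with probability $e^{-k/4}$. If $S$ has type $F$ and $v$ vertices, then
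\begin{equation}\label{eq:moments}
\E_{\pla^*}[\chi_S]=\theta^v\,\E[X_F(H^*)]/(n)_v.
\end{equation}

The function $f'(G)=\E_B[f(G\odot B)]$ is the mean of a polynomial-time test. By Theorem~\ref{thm:reduction} and the partite hypothesis,
\[\E_{\pla^*}[A]=\E_{\cQ_K^\theta}[f']=\E_{\cQ_K^\theta}[(f')^{\le D}]+O(\theta^{(D+1)/2}).\]
Multiplying the input by $B$ changes each character only by a sign. So $(f')^{\le D}(G)=\E_B[f^{\le D}(G\odot B)]$, and the main term equals $\E_{\pla^*}[f^{\le D}]$. The function $f^{\le D}$ has polynomially many coefficients, each at most $1$ in absolute value. By \eqref{eq:quiet} and \eqref{eq:moments}, the main term is $\E_\nul[A]$ up to a negligible error. The advantage is therefore $O(n^{-\alpha D/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}(c)]
Let $K=n^{1/2-\alpha/2}$, $\delta=2k/K$ and $d=\lfloor\log\log n\rfloor$. Take the increasing nodes $\theta_0=0$, $\theta_1=\delta$, and $\theta_{j+1}=j/d$ for $1\le j\le d$. The divided-difference weights $\beta_i=\prod_{j\ne i}(\theta_i-\theta_j)^{-1}$ alternate in sign and satisfy
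\[\sum_{i=0}^{d+1}\beta_i\theta_i^v=0\qquad(0\le v\le d).\]
In particular, the sums of $|\beta_i|$ over even and over odd $i$ have a common value $\beta$. Define
\[\nul^*=\sum_{i\text{ even}}\frac{|\beta_i|}{\beta}\,\pla_{\theta_iK},\qquad\pla^*=\sum_{i\text{ odd}}\frac{|\beta_i|}{\beta}\,\pla_{\theta_iK}.\]
Each component of $\pla^*$ has mean clique size at least $2k$. For $1\le j\le d$, a direct computation gives
\[\frac{|\beta_{j+1}|}{|\beta_0|}=\binom dj\frac{\delta}{j/d-\delta}\le2d\delta\binom dj.\]
So $\nul^*$ puts weight at most $d2^{d+1}\delta=O(n^{-\alpha/3})$ outside its component $\pla_0=\nul$.

Consider the test $A'$ that picks $i$ with probability $|\beta_i|/(2\beta)$ and outputs $(-1)^iA(M_{\theta_i}(G))$. Its mean is obtained from that of $A$ by applying $\pm\sum_i\beta_iT_{\theta_i}/(2\beta)$. This operator annihilates every $\chi_S$ with $v(S)\le d$, so $\E_\nul[A'L_D]=0$ once $d\ge D$. By \eqref{eq:const} at clique size $K$,
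\[\Adv^{(\pla^*,\nul^*)}(A)=2\,|\E_{\pla_K}[A']|=O(n^{-\alpha D/2}).\qedhere\]
\end{proof}

\appendix
\section{Calculation of the Optimal Advantage}

We prove \eqref{eq:formula} for constant $d$ and $\lambda\to0$. Expectations over graphs are under $\nul$. Let $Z$ be a standard Gaussian and $\He_r$ the monic Hermite polynomials.

Below, $S$ ranges over nonempty connected edge sets with $v(S)\le d$. Put
\[s^2=\sum_S(k/n)^{2v(S)}=\sigma_d^2\,(1+O(1/n)),\qquad a_S=\frac{(k/n)^{v(S)}}s,\qquad W=\sum_Sa_S\chi_S.\]
Then $s=\Theta(\lambda)$, $\sum_Sa_S^2=1$ and $a_S=O(n^{-v(S)/2})$. Let $W_r$ be the sum of $\prod_ia_{S_i}\chi_{S_i}$ over ordered $r$-tuples of vertex-disjoint sets $S_i$, so that $W_1=W$. Decompose each monomial of $L_d$ into connected components. This shows that $\sum_{r=1}^ds^rW_r/r!$ consists of $L_d-1$ together with some terms of $L_{d^2}-L_d$. By \eqref{eq:level},
\begin{equation}\label{eq:components}
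\Bigl\|L_d-1-\sum_{r=1}^d\frac{s^rW_r}{r!}\Bigr\|_2=O(\lambda^{(d+1)/2}).
\end{equation}

\paragraph{Moments.}
Give a tuple $(S_1,\dots,S_j)$ of bounded length the weight $\prod_ia_{S_i}$. Call it \emph{even} if every edge occurs an even number of times. Then $\E\prod_i\chi_{S_i}$ is $1$ for even tuples and $0$ otherwise. In an even tuple, every vertex that occurs lies in at least two of the sets. There are two cases.
\begin{itemize}
\item Some vertex lies in three or more sets. The union then has at most $(\sum_iv(S_i)-1)/2$ vertices, so these tuples have total weight $O(n^{-1/2})$.
\item Every vertex lies in exactly two sets. Two sets that share an edge then have the same edges at its endpoints, and by connectivity they are equal. So the tuple consists of pairs of equal sets, and distinct pairs are vertex-disjoint.
\end{itemize}
Each pairing of the indices contributes weight $1-O(n^{-1/2})$, since overlapping pairs fall under the first case. Wick's formula \cite{Jan} says that $\E\prod_i\He_{r_i}(Z)$ counts the pairings with no pair inside a single factor. Hence, for fixed $r_1,r_2,\dots$,
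\[\E\prod_iW_{r_i}=\E\prod_i\He_{r_i}(Z)+O(n^{-1/2}).\]
In particular, each moment of $W$ is bounded, and $\|W_r-\He_r(W)\|_2^2=O(n^{-1/2})$. With $\Psi=\sum_{r=1}^ds^r\He_r/r!$, equation \eqref{eq:components} gives
\begin{equation}\label{eq:hermite}
\E|L_d-1|=\E|\Psi(W)|+O(\lambda^{(d+1)/2}+\lambda n^{-1/4}).
\end{equation}

\paragraph{Normal approximation.}
We use Stein's method as in \cite{NPR}. Let $\partial_e$ be half the difference between the values at $G_e=1$ and $G_e=-1$, and let $V=\sum_Sa_S\chi_S/|S|$. For any $\psi$ with $|\psi'|\le1$ and $|\psi''|\le2$, Parseval's identity and Taylor's theorem give
\[\E[W\psi(W)]=\sum_e\E[\partial_eV\cdot\partial_e\psi(W)]=\E[\Gamma\psi'(W)]+O\Bigl(\sum_e\E\bigl[|\partial_eV|(\partial_eW)^2\bigr]\Bigr),\]
where
\[\Gamma=\sum_e\partial_eV\,\partial_eW=1+\sum_{S\ne S'}\frac{|S\cap S'|}{|S|}a_Sa_{S'}\chi_S\chi_{S'}.\]
Both $\partial_eV$ and $\partial_eW$ have $2$-norm $O(1/n)$ and bounded degree. By hypercontractivity, the error term is $O(1/n)$.

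Next, $\E(\Gamma-1)^2$ is at most the weight of the even quadruples in which $S_1$ and $S_2$ are distinct and share an edge. These fall under the first case above, so $\E|\Gamma-1|=O(n^{-1/4})$. The Wasserstein distance from $W$ to $Z$ is at most the supremum of $|\E[W\psi(W)-\psi'(W)]|$ over such $\psi$ \cite{CGS}. So $W$ and $Z$ have a coupling with $\E|W-Z|=O(n^{-1/4})$.

We have $|\Psi(x)-\Psi(y)|\le O(s)\,|x-y|\,(1+|x|+|y|)^d$. H\"older's inequality and the moment bounds give
\[\E|\Psi(W)-\Psi(Z)|\le O(s)\,(\E|W-Z|)^{4/5}=O(\lambda n^{-1/5}).\]
Finally, $\Psi(Z)$ is the degree-$d$ Hermite truncation of $e^{sZ-s^2/2}-1$, and the remainder has $2$-norm $O(s^{d+1})$. The quantity $\E|e^{sZ-s^2/2}-1|$ is twice the total variation distance between $N(s,1)$ and $N(0,1)$, so it equals $2\erf(s/\sqrt8)$. Substituting into \eqref{eq:hermite} and using $s=\sigma_d+O(\lambda/n)$ proves \eqref{eq:formula}. \qed

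\end{document}
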